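\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bv}{{\mathbf v}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\title{Complex projective fourfolds with at least two canonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the $m$-canonical map of a smooth complex projective 4-fold of general type is birational for $m\ge 14$ if $p_g\ge 20$, and for $m\ge 27$ if $p_g\ge 2$. The number 14 is optimal. The condition $p_g\ge 20$ can be weakened to $p_g\ge 4$, and 27 can be lowered to 20, unless the canonical system is composed with a pencil of 3-folds with $\chi(\omega)<0$.
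\end{abstract}
\maketitle

\section{\bf Introduction}

The ground field is $\bC$.

The $m$-canonical map $\varphi_m$ of a variety of general type is birational for $m\ge 3$ on curves and for $m\ge 5$ on surfaces \cite{Bom}. Hacon--M$^{\rm c}$Kernan, Takayama and Tsuji proved that such a bound exists in each dimension. For 3-folds, $\varphi_m$ is known to be birational in the following optimal ranges:
\begin{itemize}
\item $m\ge 8$ if $p_g\ge 2$, and $m\ge 5$ if $p_g\ge 4$ (M. Chen \cite{IJM});
\item $m\ge 14$ if $\chi(\omega)\ge 0$ (Chen--Zuo \cite{CZ}) or if $p_g>0$ (Yu \cite{Yu}).
\end{itemize}
For 4-folds the known ranges are:
\begin{itemize}
\item $m\ge 35$ if $p_g\ge 2$, and $m\ge 18$ if $p_g\ge 19$ (Chen--Chen \cite{CC});
\item $m\ge 33$ if $p_g\ge 2$ (Yan \cite{Yan});
\item $m\ge 14$ if $p_g$ exceeds an unspecified constant (by \cite{Yu} and the lifting principle of \cite{CJ, CL}).
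\end{itemize}
Yu's theorem and Kawamata's extension theorem also give the range $m\ge 14p_g/(p_g-1)$ for canonical pencils, but this never includes $m=14$. We obtain the optimal bound in an explicit range of $p_g$.

\begin{thm}\label{main}
Let $V$ be a smooth projective 4-fold of general type with $p_g=p_g(V)\ge 2$. Put $\kappa=p_g/(p_g-1)$.
\begin{enumerate}
\item $\varphi_m$ is birational for all $m\ge \frac{93}{7}\kappa$.
\item $\varphi_m$ is birational for all $m\ge\max\{14,10\kappa\}$, except possibly when $|K_V|$ is composed with a pencil of 3-folds $F$ with $\chi(\omega_F)<0$.
\end{enumerate}
\end{thm}

\begin{cor}
The map $\varphi_m$ is birational for $m\ge 27$ if $p_g\ge 2$, and for $m\ge 14$ if $p_g\ge 20$. Outside the exception in (2), it is birational for $m\ge 20$, $15$, $14$ when $p_g=2$, $p_g=3$, $p_g\ge 4$ respectively.
\end{cor}

\begin{exmp}
Take the product of Iano-Fletcher's 3-fold $X_{28}\subset\bP(1,3,4,5,14)$ with a curve of genus $g\ge 2$. Then $p_g=g$ and $\varphi_{13}$ is not birational. So 14 cannot be lowered for any value of $p_g$.
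\end{exmp}

\begin{exmp}
A general $X_{36}\subset\bP(1,1,4,5,6,18)$ is quasi-smooth with $K=\cO(1)$. Its singularities have types $\frac12(1,1,1,0)$, $\frac15(1,1,3,4)$ and $\frac16(1,1,4,5)$, so they are canonical. Here $p_g=2$ and $\varphi_{17}$ is not birational. Thus the bound for $p_g=2$ is at least 18.
\end{exmp}

The hard case is a canonical pencil, because a pluricanonical form on a fibre usually extends to $V$ only in a higher degree. We show that $\varphi_{10}$ is birational on a fibre with $\chi(\omega)\ge 0$, apart from two families of weighted hypersurfaces. For these two families the mild singularities of the canonical divisor make the extension cheaper. Fibres with $\chi(\omega)<0$ are treated with a 2-form and a convexity argument.

The result falls short of a complete answer. We do not determine the best bound for $2\le p_g\le 19$, and we make no progress on the expected bound 27 for arbitrary 3-folds.

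Restriction to a surface and then to a curve follows \cite{IJM, CZ}. The convex sets are Okounkov bodies \cite{LM}. The use of a 2-form as a derivation of the canonical ring is taken from \cite{BDY1, BDY2, Yu}. We rely on the main theorems of the preprints \cite{BDY2, Yu}.

\section{\bf Notations and set up}

\begin{setup}\label{filt}{\bf Pluricanonical forms as functions.}
Let $Z$ be smooth projective of general type with a canonical form $\Omega\ne 0$, and put $K_Z=\dv\Omega$. Let $E$ be the divisor of $\Omega$ on the canonical model $\bar Z$. We blow up $Z$ freely. Thus $K_Z$ has simple normal crossing support, and $Z\to\bar Z$ and all functions under discussion are morphisms. The pull-back $L=L_Z$ of $E$ is an effective, nef and big $\bQ$-divisor with $L\le K_Z$. We regard sections as rational functions and set
$$R_m=R_m(Z)=H^0(mK_Z),\qquad I_\tau=I_\tau(Z)=H^0(K_Z+\up{\tau L})$$
for rational $\tau>0$. These spaces increase with the index, and $I_{m-1}=R_m$. Functions in $R_m$ have poles at most $mL$. The map $\varphi_m$ is birational if and only if $R_m$ generates $\bC(Z)$.

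For a divisorial valuation $\nu$, let $A(\nu)$ be its log discrepancy over $\bar Z$. The order of $\Omega$ at $\nu$ is $\nu(E)+A(\nu)-1$. Hence
\begin{equation}\label{val}
g\in I_\tau\iff \nu(g)+A(\nu)+(1+\tau)\nu(E)>0\ \text{ for all }\nu.
\end{equation}
A general fibre $S$ of a morphism from $Z$ is always given the residue of $\Omega$, so that $K_S=K_Z|_S$. An $(i,j)$-surface is a surface of general type with volume $i$ and $p_g=j$.
\end{setup}

\begin{setup}\label{nadel}{\bf Lifting by vanishing} (see \cite[9.5.1]{Laz} and its proof).
Let $S$ be a smooth divisor on a smooth projective $Z$, and let $G\ge 0$ be a $\bQ$-divisor with no component in $S$. Let $N$ be a divisor with $N-K_Z-S-G$ nef and big. Then every section of $N|_S\otimes\cJ(G|_S)$ extends to a section of $N$ in the adjoint ideal of $S+G$ along $S$. If $G_1\ge 0$ has no component in $S$, this ideal is contained in $\cJ((1-\epsilon)S+G+\epsilon G_1)$ for small $\epsilon>0$.
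\end{setup}

\begin{setup}\label{kaw}{\bf Kawamata's extension theorem} \cite[Theorem A]{Kaw}.
Let $Z$ be as in \ref{filt}. Let $S$ be a general, possibly disconnected, fibre of a morphism onto a smooth curve, with local parameter $\varpi$. Put $\hat R_j=H^0(j(K_Z+S))$. For $j\ge 2$, every $g\in R_j(S)$ equals $(\varpi^j\hat g)|_S$ for some $\hat g\in\hat R_j$.

If $\phi\in R_i$ has order exactly $j$ along $S$, then $\phi\hat g\in R_{i+j}$. If moreover $\phi$ comes from the curve, we get $R_j(S)\subset R_{i+j}|_S$.
\end{setup}

\begin{setup}\label{known}{\bf Known results.}
Let $F$ be a smooth projective 3-fold of general type with $p_g>0$ and volume $v$.
\begin{enumerate}
\item[(a)] $\varphi_8$ is birational if $p_g\ge 2$ \cite{IJM} or $q>0$ \cite{CH}.
\item[(b)] $\varphi_{14}$ is birational \cite{Yu}.
\item[(c)] $v\ge\frac1{30}$. If equality holds, $\bar F$ is a hypersurface of degree 28 in $\bP(1,3,4,5,14)$ \cite{BDY2}.
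\end{enumerate}
Let $S$ be a surface of general type with $p_g>0$ which is not a $(1,2)$-surface.
\begin{enumerate}
\item[(d)] $\varphi_4$ is birational. So is $\varphi_3$, unless $S$ is a $(2,3)$-surface \cite{Bom}.
\item[(e)] $L_S\cdot C\ge 2$ for every moving curve $C$ \cite[Lemma 2.5]{CC}.
\end{enumerate}
\end{setup}

\section{\bf A technical theorem}

\begin{setup}\label{ass}{\bf Assumptions.}
Let $F$ be a 3-fold as in \ref{filt}, of volume $v$. Let $y\in R_a$ be a non-constant function with connected general fibre $S=\{y=c\}$. Let $z\in\bC(F)$ be non-constant on $S$, and assume one of the following:
$$\text{(i)}\ \ z\in R_{a+1};\qquad\qquad\text{(ii)}\ \ z|_S\in R_1(S).$$
In both cases $z|_S$ and $z^2|_S$ lie in $R_{2a+2}|_S$, by \ref{kaw}. So $z|_S$ has poles at most $(a+1)L|_S$.

Let $C$ be a component of a general fibre of $z|_S$, and let $P\in C$ be a general point. Put $\xi=L\cdot C$ and $\xi_S=L_S\cdot C$. For $g\in\bC(F)^*$, let $\bv(g)\in\mathbb Z^3$ be its valuation along the flag $S\supset C\ni P$.
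\end{setup}

\begin{thm}\label{key}
Suppose that $\tau\ge 2a+2$ and that $I_\tau$ does not generate $\bC(F)$.
\begin{enumerate}
\item $I_\tau$ generates the fixed field of an involution $\iota$, which induces the hyperelliptic involution on $C$. We have $\iota^*\Omega=-\Omega$, and the support of $L|_C$ contains at most one Weierstrass point.
\item There is $d=(d_1,d_2,d_3)\in\mathbb R^3$ with $d_1+d_2+d_3=\tau$ such that $d\cdot\bv(g)\le m$ for all $m$ and all non-zero invariant $g\in R_m$, and
$$d_1\le a,\qquad d_2\le a+1,\qquad d_3\le\frac2\xi,\qquad d_3\le\frac{2(1+d_1)}{\xi_S}.$$
In case (ii), $d_2\le 1+d_1$. If all $d_i>0$, then $v\,d_1d_2d_3\le 2$.
\end{enumerate}
\end{thm}

We first record the restriction argument in the form we need.

\begin{lem}\label{res}
Let $D\sim_\bQ\gamma L$ be effective. Suppose that $D=S+D'$ with $S\not\subset D'$, and $D'|_S=C+D''$ with $C\not\subset D''$. Let $\tau>\gamma$, and put $\Theta=\up{\tau L}-\tau L$ and $G=D''+\Theta|_S$. Then $I_\tau|_C$ contains, up to fixed points, a complete linear series of degree
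$$2g(C)-2+(\tau-\gamma)\xi+\deg\{G|_C\}.$$
\end{lem}

\begin{proof}
Put $N=K_F+\up{\tau L}$. The divisor $N|_C-\lfloor G|_C\rfloor$ has the stated degree. Write $\dv(y-c)+aL=S+D_1$. By \ref{nadel} on $S$, the sections of this divisor extend to sections of $N|_S$ lying in
$$\cJ\big(((1-\epsilon)D'+\epsilon D_1+\Theta)|_S\big)$$
for small $\epsilon>0$. These extend to $F$, again by \ref{nadel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
(1) Let $\mathbf C$ be the whole fibre of $z|_S$ containing $C$. Kawamata--Viehweg vanishing gives surjections
\begin{align*}
H^0(K_F+S+\up{(a+2)L})&\to H^0(K_S+\up{(a+2)L}|_S),\\
H^0(K_S+\mathbf C+\up{L}|_S)&\to H^0(K_{\mathbf C}+\up{L}|_{\mathbf C}).
\end{align*}
Hence $R_{2a+3}\subset I_\tau$ separates the surfaces $S$, the fibres $\mathbf C$, and their components. On $C$ it contains $|K_C+\up{L}|_C|$, and so $|K_C|$. Therefore $C$ is hyperelliptic and the subfield generated by $I_\tau$ has index 2.

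The residue of $\Omega+\iota^*\Omega$ on $C$ is an invariant holomorphic form, so it is zero. If $W,W'$ are distinct Weierstrass points, then $|K_C+W+W'|$ is birational. This proves (1).

(2) Let $\Delta$ be the convex hull of the points $\bv(g)/m$, where $m\ge 1$ and $g\in\hat R_m$ is non-zero and invariant. By taking products of powers, one sees that every rational point of $\Delta$ has this form.

Suppose that $(1,1,1)/\tau$ is interior to $\Delta$. Choose rational numbers $\gamma<\tau$ and then $e<1$ such that $(1,1,e)/\gamma\in\Delta$ and $2e+(\tau-\gamma)\xi>2$. Write this point as $\bv(g)/m$. As $g$ has no pole along $S$, it lies in $R_m$. Apply Lemma \ref{res} to $D=\frac\gamma m(\dv g+mL)$. By invariance, $G|_C$ has coefficient $e$ at both $P$ and $\iota P$. So $I_\tau|_C$ contains a complete series of degree greater than $2g(C)$. This contradicts (1).

Thus there is $d\ne 0$ with $d\cdot q\le(d_1+d_2+d_3)/\tau$ for all $q\in\Delta$. We now list points of $\Delta$, replacing $g$ by $g\cdot\iota^*g$ where necessary.
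\begin{itemize}
\item The functions $1$ and $y-c$ give $0$ and $(1/a,0,0)$.
\item A lift of $z|_S-z(C)$ gives $(0,\beta,0)$ with $\beta>0$. In case (i) we may take $\beta=1/(a+1)$.
\item We have $\dim R_m|_C=m\xi+o(m)$. This gives points $(0,0,\beta)$ with $\beta\ge\xi/2-o(1)$.
\item By \ref{kaw}, the spaces $R_j(S)$ give $(-1,0,0)$ and points $(-1,0,\beta)$ with $\beta\ge\xi_S/2-o(1)$. In case (ii) they also give $(-1,1,0)$.
\end{itemize}
The first three items force $d_1+d_2+d_3>0$. We normalize this sum to be $\tau$. The list then gives all the upper bounds.

Finally, the invariant part of $R_m$ has dimension $vm^3/12+o(m^3)$. It has as many distinct values of $\bv$ as its dimension. These values lie in $\{n\in\mathbb Z_{\ge0}^3: d\cdot n\le m\}$. So $v\,d_1d_2d_3\le 2$ when all $d_i>0$.
\end{proof}

\section{\bf The fibres}

In this section $F$ is a smooth projective 3-fold of general type with $p_g=1$, $q=0$ and volume $v$. So $\chi(\omega_F)=-h^{2,0}(F)$.

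Every pencil on $F$ is rational. Hence, for non-constant $h\in R_a$, the algebraic closure of $\bC(h)$ in $\bC(F)$ is $\bC(y)$ for some $y$. Placing the pole of $y$ at a pole of $h$, we get $y\in R_a$ with connected general fibre.

\begin{prop}\label{ten}
Assume that $\chi(\omega_F)=0$ and that $\varphi_{10}$ is not birational. Then $\bar F$ is a hypersurface $w^2=f(x,y,z,t)$ of one of the types
$$X_{22}\subset\bP(1,2,3,4,11),\qquad X_{28}\subset\bP(1,3,4,5,14).$$
\end{prop}

\begin{proof}
{\bf Step 1. Plurigenera.} Let $\{(b,r)\}$ be the basket of a minimal model, with $0<b\le r/2$ and $b,r$ coprime. By Reid's formula \cite[\S10]{YPG}, the number
$$\Delta_m=\frac{m^2}2v+\sum\frac{\overline{bm}\,(r-\overline{bm})}{2r}$$
equals $P_2$ for $m=1$, and $P_{m+1}-P_m$ for $m\ge 2$. So $P_4>P_3>P_2\ge 1$. The cases $m=1,2,3$ give
\begin{equation}\label{RR}
\begin{gathered}
\sum b=5P_2-P_3,\qquad v=\sum\frac{b^2}r-3P_2+P_3,\\
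\sum(3b-r)_+=6P_2-4P_3+P_4.
\end{gathered}
\end{equation}
Since $b^2/r\le b/3+(3b-r)_+/6$, we obtain $P_4\ge 2P_2+6v>2P_2$.

{\bf Step 2. The flag.} Let $a\in\{2,3\}$ be minimal with $P_a\ge 2$, and take $y\in R_a$ with connected fibre $S$. If $S$ is a $(1,2)$- or $(2,3)$-surface, choose $z$ as in \ref{ass}(ii).

For any other $S$, the space $R_3(S)$ generates $\bC(S)$. By \ref{kaw}, no function in $R_7\cap\bC(y)$ can then have order 3 along $S$. This forces $a=3$. It also forces $R_4\not\subset\bC(y)$, because $P_4\ge 3$. So we can choose $z$ as in \ref{ass}(i).

In all cases Theorem \ref{key} applies with $\tau=9$, and $\iota$ acts trivially on $R_{10}$. Therefore
\begin{equation}\label{count}
P_m\le\#\{n\in\mathbb Z^3_{\ge0}:d\cdot n\le m\}\qquad(m\le 10).
\end{equation}

{\bf Step 3.} {\it If $P_4\ge 4$ and $S$ is a $(1,2)$-surface, then $\xi\ge\frac12$.}

Here $g(C)=2$. Suppose $\xi<\frac12$. If two functions in $R_4$ have the same orders $(i,j)$ along $S$ and $C$, their ratio has degree at most $4\xi<2$ on $C$, so it is constant there. Hence $P_4$ distinct pairs $(i,j)$ occur, and one of them has $i+j\ge 2$.

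We construct a divisor as in Lemma \ref{res} with $\gamma\le 5$. If $i\le 1$, combine that function with $y-c$. This gives $\gamma=4/j+a(1-i/j)\le 5$. If $i\ge 2$, then, since $S$ moves, some $\phi\in R_4$ has order exactly 2 along $S$. Take $C$ general with respect to $\phi$, and lift $(z-z(C))^2$ to $\hat g\in\hat R_2$. Then $\phi^2\hat g\in R_{10}$ has orders $(2,2)$, which gives $\gamma=5$.

Write $\xi=e/e'$ in lowest terms. Choose integers $n$ and $k\ge 1$ with $n\xi=k+1/e'$. By Lemma \ref{res}, $R_{n+6}|_C$ contains a complete series of degree at least $k+3$, which is free. So $(n+6)\xi\ge k+3$, that is, $6e\ge 3e'-1$. Then $2e\ge e'$, a contradiction.

{\bf Step 4. The case $P_4\ge 4$.} We have $d_1\le 3$. If $S$ is a $(1,2)$-surface, then $d_2\le 1+d_1$ and $d_3\le 4$. Otherwise $d_2\le 4$ and, by \ref{known}(e), $d_3\le 1+d_1$. Since $\sum d_i=9$, in both cases $d\in[2,4]^3$. Hence $d_1d_2d_3\ge 24$ and $v\le\frac1{12}$.

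Inequality \eqref{count} gives $P_4\le 5$ and $P_7\le 11$. To see the second bound, order the $d_i$ increasingly. There are ten points with $n_1+n_2+n_3\le 2$. The only other candidates are $(3,0,0)$ and $(2,1,0)$. The last occurs only for $d=(2,3,4)$, and then $(0,0,2)$ does not.

Suppose $P_2=1$. Then \eqref{RR} and $4\le P_4\le 5$ give $P_3=2$, $\sum b=3$ and $\sum(3b-r)_+\ge 2$. The basket is one of
$$\{(1,2),(2,5)\},\qquad\{(3,7)\},\qquad\{(1,2),(1,2),(1,r)\},$$
with $v=\frac3{10},\frac27,\frac1r$. So it is the last one, with $r\ge 12$. But then $P_7=12$, a contradiction.

Thus $P_2\ge 2$. By Step 2 we are in case (ii) with $a=2$, so $d=(2,3,4)$. Since $P_3\ge 3$ and $P_4\ge 5$, all lattice points in \eqref{count} occur for $m\le 4$. So the canonical ring contains algebraically independent elements $x=\Omega,y,z,t$ of degrees $1,2,3,4$. They define a map to $\bP(1,2,3,4)$ of some degree $e\ge 2$.

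The free part $M\le 12L$ of $\langle x^{12},y^6,z^4,t^3\rangle$ satisfies $M^3=12^3e/24\ge(12L)^3$. Subtracting a non-zero effective divisor from a nef and big one lowers the volume \cite[Theorem A]{FKL}. So $M=12L$ and $e=2$. The canonical ring is therefore a finite normal extension of degree 2 of $\bC[x,y,z,t]$. It is obtained by adjoining $w$ with $w^2=f$, and adjunction gives $\deg w=11$.

{\bf Step 5. The case $P_4=3$.} Now $P_2=1$ and $P_3=2$. By \eqref{RR} and $v>0$, the basket is either $\{(1,2),(1,3),(1,5)\}$ or one of the six in the table below. We exclude those six.

Let $X$ be an $\iota$-equivariant terminal minimal model, and let $E_X$ be the divisor of $\Omega$ on it. Put
$$T(m)=\sum(-1)^i\operatorname{Tr}\big(\iota\,|\,H^i(X,\cO_X(mE_X))\big).$$
Then $T(m)=P_m$ for $2\le m\le 10$. As $\iota^*\Omega=-\Omega$, Serre duality gives $T(1-m)=T(m)$ and $T(0)=2$. So $\delta_m=T(m+1)-T(m)$ is odd in $m$. We have $\delta_1=-1$, and $\delta_m=\Delta_m$ for $2\le m\le 9$. Set
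$$u_m=\delta_{m+2}-2\delta_m+\delta_{m-2}.$$

We claim that $u=\sum u^Q$, summed over the $\iota$-fixed points $Q$ of index $r_Q>1$, where each $u^Q$ is odd and satisfies $u^Q_{m+r_Q}=\epsilon_Qu^Q_m$. Here $\epsilon_Q=\pm1$ is the action of $\iota$ on the fibre of $\cO_X(r_QE_X)$ at $Q$.

Take an equivariant resolution $\rho$ which is an isomorphism over the smooth locus. Apply the holomorphic Lefschetz formula \cite{AS} to $N_m=\lfloor m\rho^*E_X\rfloor$. The singularities are isolated, so
$$\operatorname{ch}N_m=e^{m\rho^*E_X}+\sum_Q\big(e^{-\{m\rho^*E_X\}_Q}-1\big),$$
where the subscript denotes the part over $Q$. Three kinds of terms are attached to a fixed singular point $Q$: those from the $Q$-th summand, those from fixed components over $Q$, and the traces on the stalks of the higher direct images. Each is multiplied by $\epsilon_Q$ when $m$ increases by $r_Q$.

Each remaining term belongs to a fixed component $W$. It is $\epsilon_W^m$ times a polynomial of degree at most $\dim W$, where $\epsilon_W=\pm1$. If $W$ is a surface, $\iota$ acts by $-1$ both on $\Omega$ and on the canonical bundle along $W$, so $\epsilon_W=1$. These terms, and those from points of index 1, disappear on passing from $T$ to $u$. Taking odd parts proves the claim.

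Thus $u^Q$ has period $2r_Q$, vanishes at multiples of $r_Q$, and satisfies $|u^Q_{r_Q\pm j}|=|u^Q_j|$. This yields the relations in the last column. Each contradicts the values computed from Step 1.
$$\begin{array}{l|l|l}
\text{basket}&u_1,\dots,u_7&\text{relation}\\ \hline
(1,2),(1,3),(1,3)&4,0,0,0,0,2,0&u_6=0\\
(1,3),(2,5)&4,0,-1,0,1,1,0&|u_1|\le|u_5|+|u_6|\\
(3,8)&4,0,-1,0,1,0,0&|u_1|=|u_7|\\
(1,2),(1,3),(1,4)&4,-1,-1,1,0,0,0&|u_1+u_7|=2|u_4|\\
(1,2),(2,7)&4,-1,-1,1,-1,0,2&|u_1+u_3|\le|u_4|+|u_6|\\
(1,4),(2,5)&4,-1,-2,1,1,-1,0&|u_1|\le|u_4|+|u_5|
\end{array}$$
The remaining basket has $v=\frac1{30}$, so \ref{known}(c) applies.

It remains to see that $w^2$ occurs in the equation. We use Reid's criterion \cite[4.6]{YPG}. At a canonical hyperquotient point $(\phi=0)/\mu_r$, every weighting $\alpha$ attached to a non-trivial element of $\mu_r$ satisfies
\begin{equation}\label{reid}
\textstyle\sum\alpha_i\ge 1+\alpha(\phi).
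\end{equation}
The weighting $\frac1{14}(1,3,4,5)$ violates this. So the coordinate point $P_w$ is not on $\bar F$, and we can complete the square.
\end{proof}

\begin{lem}\label{sing}
If $\bar F=X_{22}$, then $x\nmid f$. If $\bar F=X_{28}$, then $(\bar F,\frac56E)$ is log canonical, and $t/x^5\in I_\tau$ for all $\tau>3$.
\end{lem}

\begin{proof}
On $X_{22}$, if $x\mid f$ then $f\in(x^2,xz)$ by parity. The weighting $\frac12(1,1,1)$ of $x,z,w$ then violates \eqref{reid} along the curve $x=z=w=0$.

On $X_{28}$, apply \eqref{reid} at $P_z$, $P_t$ and $P_y$, with the weightings $\frac14(1,3,1,2)$, $\frac15(2,1,3,3)$ and $\frac13(1,1,2,2)$. It shows that $f$ contains $z^7$, $t^5y$, and at least one of $y^9x$, $y^8z$. A repeated factor of $f_0=f(0,y,z,t)$ would contain a pure power of $z$ and a pure power of $t$. Its degree would be divisible by 20, which is impossible. So $f_0$ is square-free, and $E$ is quasi-smooth outside a finite set. It is quasi-smooth at $P_t$.

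For $0<\epsilon<1$, let $\mathcal I\subset\cO_{\bar F}(2E)$ be the direct image of $\cO_F(K_F+\up{\epsilon L})$. The quotient is supported where $(\bar F,E)$ is not log canonical, which is a finite set. Also $H^1(\mathcal I)=0$ by vanishing, and $R_2=\bC\subset H^0(\mathcal I)$. So the quotient is zero. Letting $\epsilon\to 0$, we find that every local section $r$ of $2K_{\bar F}$ satisfies
$$\nu(r)+A(\nu)\ge\nu(E).$$
Hence $(\bar F,E)$ is log canonical wherever $2K_{\bar F}$ is Cartier. It is thus log canonical away from $P_y$. At $P_y$ take $r=t/y$. We conclude that $\nu(t)+A(\nu)\ge\nu(E)$ for all $\nu$, and \eqref{val} gives the last assertion.

It remains to bound the threshold at $P_y$. If $y^8z$ occurs, $E$ is quasi-smooth there. Otherwise $z,t,w$ are coordinates on the index one cover, and $E$ is given by $w^2=g(z,t)$, where $g=f_0(1,z,t)$. So it suffices to prove $\operatorname{lct}(g)\ge\frac13$.

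This is clear if $g$ has multiplicity at most 3. Otherwise $g$ contains $z^7$ and $t^5$, and its other monomials are among $zt^3$, $z^4$, $z^3t^2$, $z^5t$, $z^2t^4$. Consider the first of $zt^3$, $z^4$, $z^3t^2$, $z^5t$, $z^7$ that occurs. After scaling, $g$ has, respectively, the weighted initial form
$$z(t^3+cz^3),\quad z^4+t^5,\quad t^2(t^3+z^3),\quad t(t^4+z^5),\quad z^7+t^5.$$
Their thresholds are at least $\frac13,\frac9{20},\frac25,\frac9{25},\frac{12}{35}$. Semicontinuity finishes the proof.
\end{proof}

\begin{prop}\label{two}
If $\chi(\omega_F)<0$, then $I_{86/7}$ generates $\bC(F)$.
\end{prop}

\begin{proof}
Fix a holomorphic 2-form $\omega\ne 0$, and put $Dg=dg\wedge\omega/\Omega$ for $g\in\bC(F)$. Let $X$ be a minimal model, $X_0$ its smooth locus, and $E_X$ the divisor of $\Omega$. For a local equation $\phi$ of $E_X$ on $X_0$, the vector field $\partial=\phi D$ is regular. Consider the Schwarzian-type expression
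$$h_\phi=2D\Big(\frac{D\phi}\phi\Big)+\Big(\frac{D\phi}\phi\Big)^2=\frac{2\phi\,\partial^2\phi-3(\partial\phi)^2}{\phi^4}.$$
Multiplying $\phi$ by a unit $\eta$ adds $(2\partial\beta+\beta^2)/\phi^2$ to it, where $\beta=\partial\eta/\eta$. The sheaf $\cO_X(2K_X)$ is Cohen--Macaulay, so $H^1(X_0,2K_X)=H^1(X,2K_X)=0$. Hence there is $h\in R_4$ with $h-h_\phi\in\cO(2E_X)$ for all $\phi$.

Since $L$ is big, $\int L\wedge\omega\wedge\bar\omega>0$. Divisors exceptional over $X$ are uniruled. So $\omega$ restricts non-trivially to some component of $E_X$, of multiplicity $e$, say. The field $\partial$ is transverse to this component. As $2e(e-1)-3e^2\ne 0$, the function $h$ has a pole of order $2e+2$ along it. In particular $Dh\ne 0$.

Take $y\in R_4$ with connected fibre $S$ and $h\in\bC(y)$. Put $z=Dy\ne 0$. Then $z|_S\in R_1(S)$ corresponds to the form $\omega|_S$. We check, as in \cite[Lemma 5.2]{BDY1}, that $z\notin\bC(y)$. Otherwise $\Omega=(dy/z)\wedge\omega$, and $dy/z$ has a pole at some point of $\bP^1$. The integral of $\omega\wedge\bar\omega$ over the fibre above that point equals its integral over $S$, which is positive. So $\omega$ is non-zero on a component of this fibre. Then $\Omega$ has a pole along that component, which is absurd.

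We are therefore in case \ref{ass}(ii), with $a=4$. Suppose the proposition fails, and apply Theorem \ref{key} with $\tau=\frac{86}7$. By \ref{known}(b), $R_{14}$ contains a non-zero anti-invariant function. It vanishes at each Weierstrass point of $C$ outside $L$, and there are at least five such points. So $14\xi\ge 5$. Thus
$$d_1\le 4,\qquad d_2\le 1+d_1,\qquad d_3\le\tfrac{28}5,\qquad d_1+d_2+d_3=\tfrac{86}7.$$
These conditions define the triangle with vertices
$$\big(4,5,\tfrac{23}7\big),\qquad\big(4,\tfrac{94}{35},\tfrac{28}5\big),\qquad\big(\tfrac{199}{70},\tfrac{269}{70},\tfrac{28}5\big).$$
The product $d_1d_2d_3$ exceeds 60 at each vertex. By log-concavity it exceeds 60 on the whole triangle. So $v<\frac1{30}$, contrary to \ref{known}(c).
\end{proof}

\section{\bf Proof of the main theorem}

Fix a canonical form $\sigma\ne 0$ on $V$. Put $p=p_g-1$, so that $\kappa=1+1/p$. Every $m$ in the range of Theorem \ref{main}(1) is also in the range of (2). We may therefore assume $m\ge\max\{14,10\kappa\}$ throughout.

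\begin{setup}{\bf Reduction to a canonical pencil.}
Suppose that $R_1(V)$ contains two algebraically independent functions. We show that $\varphi_{14}$ is birational. Let $F_1,F_2$ be very general fibres of these functions, and let $T$ be a component of $F_1\cap F_2$. Two applications of \ref{kaw} give $R_j(T)\subset R_{4j}(V)|_T$ for $j\ge 2$.

We improve this as in \cite[Lemma 3.4]{CZ}. Suppose $R_j(T)\subset R_n(V)|_T$ with $j,n$ large. The polar divisor $N$ of $R_n(V)$ is nef and big on a suitable model, and $N|_T\ge jL_T$. By vanishing, $H^0(K_V+F_1+F_2+N)$ maps onto $H^0(K_T+N|_T)$. So $R_{j+1}(T)\subset R_{n+3}(V)|_T$. Iterating, we get $L_V|_T\ge\frac13L_T$.

Now apply vanishing to $K_V+F_1+F_2+\up{11L_V}$. It shows that $R_{14}(V)$ separates the components of $F_1\cap F_2$, and that $R_{14}(V)|_T\supset I_{11/3}(T)\supset R_4(T)$. This suffices unless $T$ is a $(1,2)$-surface. In that case $R_1(T)$ separates the canonical curves, which have genus 2. On each of them, $I_{11/3}(T)$ contains a complete series of degree at least $2+\frac83$, by \ref{nadel}. So it embeds that curve.
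\end{setup}

From now on $|K_V|$ is composed with a pencil. Let $\pi:V\to B$ be the induced fibration and $F$ a very general fibre. Then $p_g(F)>0$. Put
$$L=L_F,\qquad M=L_V|_F,\qquad\Lambda_n=R_n(V)|_F.$$
At a general point of the canonical image, $R_1(V)$ has functions of all orders $0,\dots,p$. Apply \ref{kaw} to the whole fibre over this point. It shows that $R_4(V)$ separates general fibres of $\pi$, and that
\begin{equation}\label{lift}
R_j(F)\subset\Lambda_{\up{j\kappa}}\qquad(j\ge 2).
\end{equation}
It remains to prove that $\Lambda_m$ generates $\bC(F)$. Let $\theta$ be the largest number with $M\ge\theta L$. By \eqref{lift}, $\theta\ge 1/\kappa$.

\begin{lem}\label{adj}
For $n>\kappa$ we have $H^0(K_F+\up{(n-\kappa)M})\subset\Lambda_n$. In particular $I_\tau(F)\subset\Lambda_n$ if $\tau\le\theta(n-\kappa)$.
\end{lem}

\begin{proof}
Take $g\in R_1(V)$ of order $p$ along $F$. Apply \ref{nadel} with $N=K_V+\up{(n-1)L_V}$ and
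$$G=\tfrac1p(\dv g+L_V)-F+\up{(n-1)L_V}-(n-1)L_V.$$
Then $N-K_V-F-G\sim_\bQ(n-\kappa)L_V$ and $N|_F-\lfloor G|_F\rfloor=K_F+\up{(n-\kappa)M}$.
\end{proof}

\begin{lem}\label{log}
If $(\bar F,\lambda E)$ is log canonical for a rational $\lambda>0$, then
$$\theta\ge\min\Big\{1,\frac{(1+\lambda)p}{p+2}\Big\}.$$
\end{lem}

\begin{proof}
Write $K_V=\pi^*H+Z$ with $H,Z\ge 0$ and $\deg H\ge p$. Let $\Gamma$ be the coefficientwise minimum of $\lambda Z$ and $Z_{\rm red}$. Then $(V,\Gamma)$ is log canonical. If $K_F$ has coefficient $k=\nu(E)+A(\nu)-1$ at a prime divisor, then $K_F+\Gamma|_F$ has coefficient $\min\{(1+\lambda)k,k+1\}$ there. Hence $K_F+\Gamma|_F\ge(1+\lambda)L$.

For divisible $j$, the bundle $\pi_*\cO_V(j(K_{V/B}+\Gamma))$ is nef by Campana's weak positivity theorem (see \cite[Theorem 1.1]{Fuj}). Its twist by a divisor $H'$ of degree $2g(B)$ is globally generated. So $R_{j(1+\lambda)}(F)$ lifts to sections of
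$$j(Z+\Gamma)+\pi^*(jH+H'-jK_B).$$
Suppose $n\ge j(1+\lambda)$ and $(n-j)p\ge 2j+4g(B)$. Then $nZ\ge j(Z+\Gamma)$, and $(n-j)H-H'+jK_B$ is free. Hence $R_{j(1+\lambda)}(F)\subset\Lambda_n$, and so $nM\ge j(1+\lambda)L$. Let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $R_{10}(F)$ generates $\bC(F)$, we conclude by \eqref{lift}. Otherwise $p_g(F)=1$ and $q(F)=0$, by \ref{known}(a). Proposition \ref{ten} leaves three cases.

{\bf Case 1.} $\chi(\omega_F)<0$. Only (1) is asserted here. We have $\theta(m-\kappa)\ge\frac{86}7$, so Proposition \ref{two} and Lemma \ref{adj} finish this case.

In the other two cases $\bar F$ is a double cover of a weighted projective 3-space $\bP$. Put $l=\deg w$. By \eqref{lift}, $\Lambda_m$ contains generators of $\bC(\bP)$. So we need only show that $w/x^l\in\Lambda_m$. The toric pair $(\bP,\{x=0\})$ is purely log terminal, and $\{w=0\}$ is the ramification divisor. Hence
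\begin{equation}\label{plt}
\nu(w)+A(\nu)\ge\nu(E),
\end{equation}
with equality only when $\nu$ is a component of $E$. By \eqref{val}, $w/x^l\in I_\tau$ for all $\tau>l-2$.

{\bf Case 2.} $\bar F=X_{22}$. If $m>10\kappa$, then $\theta(m-\kappa)>9$ and Lemma \ref{adj} applies.

Let $m=10\kappa$. By Lemma \ref{adj} it suffices to prove, for all $\nu$, that
$$\big(\nu(w)+A(\nu)-\nu(E)\big)+9\big(\kappa\,\nu(M)-\nu(E)\big)>0.$$
Both brackets are non-negative. The first is positive unless $\nu$ is a component of $E$. For such $\nu$ we have $\nu(w)=0$, since $x\nmid f$. We already know that $w/x^{11}\in\Lambda_{m+1}$. Therefore
$$\nu(M)\ge\frac{11}{10\kappa+1}\,\nu(E)>\frac{\nu(E)}\kappa,$$
and the second bracket is positive.

{\bf Case 3.} $\bar F=X_{28}$. By Lemma \ref{sing}, we may take $\lambda=\frac56$ in Lemma \ref{log}.

If $p\ge 3$, then $\theta\ge 1$ and $m-\kappa\ge\frac{38}3$. If $p=2$, then $\theta\ge\frac{11}{12}$ and $m-\kappa\ge\frac{27}2$. In both cases $\theta(m-\kappa)>12$, and Lemma \ref{adj} applies.

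If $p=1$, then $\theta\ge\frac{11}{18}$ and $m\ge 20$. Set $x=1$, so that $y,z,t,w$ are functions. By Lemma \ref{sing} and \eqref{val}, the functions $y,z,t$ lie in $I_\tau$ for $\tau>\frac76,\frac{13}6,3$ respectively. Since
$$2\theta>\tfrac76,\qquad 4\theta>\tfrac{13}6,\qquad 5\theta>3,$$
they lift to $\tilde y\in R_4(V)$, $\tilde z\in R_6(V)$ and $\tilde t\in R_7(V)$. Take a non-constant $s\in R_1(V)$. The Jacobian of five pluricanonical forms of degrees $1,1,4,6,7$ on $V$ is a pluricanonical form of degree 20. Thus
$$\frac{ds\wedge d\tilde y\wedge d\tilde z\wedge d\tilde t}{\sigma}\in R_{20}(V).$$
The canonical form of $F$ is a constant multiple of $dy\wedge dz\wedge dt/w$. So this function restricts to a non-zero constant multiple of $w$, and $w\in\Lambda_{20}$.
\end{proof}

\begin{setup}{\bf Final remarks.}
We know no 4-fold that violates the bound in Theorem \ref{main}(2). The exception arises only because Proposition \ref{two} is weaker than Proposition \ref{ten}. It would disappear if $\varphi_{10}$ were birational on every 3-fold of general type with $p_g>0$ and $\chi(\omega)<0$. The trace argument above does not settle this, since those baskets have too many points.
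\end{setup}

\end{document}
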